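\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[hmargin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\rulebox}[4]{\par\smallskip\noindent\fbox{%
\begin{tabularx}{0.96\textwidth}{lX}
\textbf{Rule #1}: & #2\\ Change: & #3\\ Target: & #4
\end{tabularx}}\par\smallskip}

\title{Asymmetric TSP Parameterized Below the Average Tour\\ and Below a Stronger Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Asymmetric Travelling Salesman Problem is fixed-parameter tractable when parameterized below the average weight of a tour. Given integer weights $w$ on the arcs of a complete digraph with $n$ vertices, our algorithm returns a tour of weight at most
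\[ \frac{1}{n-1}\sum_{e}w(e)-k, \]
or reports that there is none, in time $2^{O(k)}+O(n^3)$.

This settles a problem raised by Gutin and Patel in 2014, and it also improves their algorithm for symmetric weights.

We then replace the average by a smaller, tight guarantee that lies about halfway between the average and the assignment bound, and show that the problem stays fixed-parameter tractable. Both parameterizations have kernels with $O(k)$ vertices and $O(k^2\log k)$ bits. The exponent $2$ cannot be lowered unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$.
\end{abstract}

\section{Introduction}

The travelling salesman problem is one of the central problems of combinatorial optimization. In its asymmetric form, {\sc ATSP}, every arc $e$ of a complete digraph on $n$ vertices has an integer weight $w(e)$. A \emph{tour} is a directed Hamilton cycle, and we want a tour of the minimum weight $\opt(w)$. Without the triangle inequality no approximation ratio is achievable unless $\mathsf P=\mathsf{NP}$, so algorithms need a different benchmark. A classical one is the mean weight of all tours,
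\begin{equation}\label{eq:avg}
\avg(w)=\frac{W}{n-1},\qquad\text{where } W=\sum_e w(e).
\end{equation}

Vizing~\cite{Viz} showed in 1973 that this benchmark can be met in polynomial time; see~\cite{GY} for the directed case and for later work. This leads to our guiding question: \emph{how much can be saved over the average tour by an efficient algorithm?} If the requested saving $k$ is unrestricted, the question contains {\sc Hamiltonian Cycle}. Following Mahajan and Raman~\cite{MR}, we therefore take $k$ as a parameter and ask for a \emph{fixed-parameter algorithm}, that is, one with running time $f(k)\cdot n^{O(1)}$.

Gutin and Patel~\cite{GP} gave such an algorithm for symmetric weights, with parameter dependence $(O(k^3))!$. They observed that several of their methods do not carry over to digraphs, and asked whether the asymmetric problem is fixed-parameter tractable~\cite[Problem~7.1]{GP}. The question is restated as Open Problem~8 in the survey of Gutin and Mnich~\cite{GM}. To our knowledge, not even an algorithm with running time $n^{f(k)}$ was known.

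An average need not be the best guarantee available. For {\sc Max-Cut}, the average $m/2$ is superseded by the Edwards-Erd\H{o}s bound, and Crowston, Jones and Mnich~\cite{CJM} proved fixed-parameter tractability above that bound. We show that {\sc ATSP} behaves in the same way. Let $\ap(w)$ be the \emph{assignment bound}, the least weight of a spanning collection of vertex-disjoint directed cycles. For $n\ge3$ we define the \emph{halfway bound}
\begin{equation}\label{eq:beta}
\beta(w)=\frac{W+(n-3)\ap(w)}{2n-4}=\avg(w)-\frac{n-3}{2n-4}\bigl(\avg(w)-\ap(w)\bigr).
\end{equation}
It is computable in polynomial time and never exceeds $\avg(w)$.

\subsection{Main Results}

Our first theorem answers the question of Gutin and Patel. All algorithms in this paper are deterministic.

\begin{theorem}\label{thm:avg}
Given integer arc weights $w$ on $n$ vertices and an integer $k\ge1$, one can find a tour of weight at most $\avg(w)-k$, or establish that there is none, in time $2^{O(k)}+O(n^3)$.
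\end{theorem}

Symmetric weights are a special case. For them, Theorem~\ref{thm:avg} lowers the parameter dependence from $(O(k^3))!$ to $2^{O(k)}$. Next we show that~\eqref{eq:beta} is a guarantee.

\begin{theorem}\label{thm:bound}
For $n\ge3$, a tour of weight at most $\beta(w)$ exists and can be found in time $O(n^3)$. For every $n\ge4$ there are weights with $\opt(w)=\beta(w)<\avg(w)$.
\end{theorem}

As $\ap(w)\le\opt(w)$, this tour achieves at least a fraction $\frac{n-3}{2n-4}$ of the largest possible saving over the average. The problem remains tractable below the new guarantee.

\begin{theorem}\label{thm:beta}
Given integer arc weights $w$ on $n\ge3$ vertices and an integer $k\ge1$, one can find a tour of weight at most $\beta(w)-k$, or establish that there is none, in time $2^{O(k)}+O(n^5)$.
\end{theorem}

Apart from the polynomial term, Theorem~\ref{thm:beta} contains Theorem~\ref{thm:avg}, and its parameter can be much smaller. For example, let $n$ be even, give weight $0$ to the arcs of $n/2$ disjoint $2$-cycles, and give weight $1$ to all other arcs. Then $\opt(w)=\beta(w)=n/2$, whereas $\avg(w)>n-2$.

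A \emph{kernelization} replaces an instance, in polynomial time, by an equivalent one whose size is bounded in terms of $k$. For our problems a linear number of vertices suffices.

\begin{theorem}\label{thm:kernel}
Each of the two problems in Theorems~\ref{thm:avg} and~\ref{thm:beta} has a kernel with $O(k)$ vertices and weights of absolute value $O(k)$. The kernel can be encoded in $O(k^2\log(k+1))$ bits.
\end{theorem}

\begin{theorem}\label{thm:lower}
Unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$, neither problem can be compressed in polynomial time to $O(k^{2-\varepsilon})$ bits, for any $\varepsilon>0$.
\end{theorem}

\subsection{Our Techniques and Related Work}

Our argument resembles the method of \emph{one-way reduction rules}, introduced by Crowston, Jones and Mnich~\cite{CJM}. Such a rule commits to a part of the solution, and may destroy every optimal solution in doing so. If the guarantee for the reduced instance meets the target, the answer is ``yes''. Otherwise the reduced instance is discarded. The failure of the rule then shows that the \emph{original} instance has a simple structure outside a set $S$ of $O(k)$ vertices, and this structure is used to solve it exactly. The method has since been applied to several relatives of {\sc Max-Cut}; see~\cite{GM}.

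Our one-way rule contracts a set of disjoint paths. In~\cite{CJM}, every application that marks vertices also gains a constant, and this bounds the marked set. For tours, a saving of $k$ may be spread over all vertices, so that fixing one arc gains only about $k/n$. We contract linearly many arcs at once, and read off $S$ from the weights afterwards. Below the average, we contract a random half of an optimal cycle cover. Below the halfway bound, we must keep the saving from that cover while collecting a further one. We do so with a second cover, which is optimal among those that stay away from the first. The clique-forests of~\cite{CJM} are analogous to our weightings whose negative arcs form disjoint $2$-cycles and whose positive arcs are sparse.

Several other ingredients have precedents. Passing to an equivalent weighting of total size $O(kn)$, and then routing the tour through a dense graph of harmless edges, is the plan that Gutin and Patel~\cite{GP} follow in the symmetric case. Breaking and contracting the cycles of an optimal cover is a standard heuristic device~\cite{FNW,GGYZ}, although we have not found the bound~\eqref{eq:beta} in the literature. The kernel uses a crown reduction~\cite{CFJ}. Jansen, Kozma and Nederlof~\cite{JKN} use a related matching argument for undirected Hamiltonicity with few vertices of low degree.

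\section{Preliminaries}

Let $V$ be a set of $n\ge2$ vertices and let $E$ be the set of ordered pairs of distinct vertices, called \emph{arcs}. A \emph{weighting} is a map $w:E\to\mathbb Z$. We put $w^+=\max(w,0)$ and $w^-=\max(-w,0)$, and extend $w$, $w^+$ and $w^-$ to sets of arcs by summation. Thus $W=w(E)$, and we write $W^+=w^+(E)$. A \emph{cycle cover} is a set of arcs in which every vertex has in-degree and out-degree one. Its cycles have length at least two, and a cycle is \emph{long} if it has length at least three.

We consider the following problem, where $g$ is either $\avg$ or $\beta$.

\begin{center}
\fbox{~\begin{minipage}{0.9\textwidth}
{\sc ATSP below} $g$

\emph{Instance}: A weighting $w$ on $n\ge3$ vertices and an integer $k\ge1$.

\emph{Parameter}: $k$.

\emph{Question}: Is there a tour of weight at most $g(w)-k$?
\end{minipage}~}
\end{center}

Tours have integer weights, so we may describe an instance by the pair $(w,T)$ with \emph{target} $T=\lfloor g(w)\rfloor-k$.

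A \emph{linear forest} is a set $F$ of arcs forming vertex-disjoint directed paths. Every uncovered vertex counts as a path, so $F$ has $r=n-|F|$ paths. An arc $(u,v)$ \emph{survives} $F$ if $u$ is the last vertex of one path and $v$ is the first vertex of a different path. For $r\ge2$, the \emph{contraction} $w/F$ is the weighting whose vertices are the paths of $F$ and whose arcs are the surviving arcs, with their old weights. We denote its total weight by $W_F$ and its total positive weight by $W_F^+$.

We rely on three known results.
\begin{itemize}
\item[(F1)] (Hungarian method; see~\cite[Chapter~17]{Sch}.) Suppose $E'\subseteq E$ contains a cycle cover. In time $O(n^3)$ one can find a cycle cover $C\subseteq E'$ and maps $a,b:V\to\mathbb Z$ such that $w(u,v)\ge a(u)+b(v)$ on $E'$, with equality on $C$. This $C$ has minimum weight among the cycle covers in $E'$.
\item[(F2)] (\cite{ABI}.) One can construct a list of $O(m)$ strings in $\{0,1\}^m$ such that the bits of a uniformly chosen member are unbiased and pairwise independent. A list of $O(m^2)$ strings suffices for $4$-wise independence.
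\item[(F3)] (\cite{HK}.) An optimal tour on $n$ vertices can be found in time $O(2^nn^2)$.
\end{itemize}
Running times count arithmetic operations. All numbers that occur have bit length polynomial in the size of the input.

\section{Fixed-Parameter Algorithm for ATSP below the Average and the Halfway Bound}\label{sec:fpt}

This section proves Theorems~\ref{thm:avg}, \ref{thm:bound} and~\ref{thm:beta}. A \emph{shift} of $w$ is a weighting of the form $w(u,v)-a(u)-b(v)$ with $a,b:V\to\mathbb Z$. For an integer $K\ge1$, we call a weighting \emph{$K$-normal} if
\begin{itemize}
\item its negative arcs form vertex-disjoint $2$-cycles, each consisting of two arcs of equal weight, and
\item $W^+\le Kn$.
\end{itemize}
The algorithms and the kernels all rest on the following lemma.

\begin{lemma}\label{lem:normal}
Let $w$ be a weighting on $n$ vertices and let $k\ge1$ be an integer.
\begin{itemize}
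\item[(a)] If $n\ge4$, then in time $O(n^3)$ we can find a tour of weight at most $\avg(w)-k$ or a $3k$-normal shift of $w$.
\item[(b)] If $n\ge10^6$, then in time $O(n^5)$ we can find a tour of weight at most $\beta(w)-k$ or a $12000k$-normal shift of $w$.
\end{itemize}
\end{lemma}

A normal weighting can be shrunk to few vertices. We prove this in Section~\ref{sec:kernel}.

\begin{lemma}\label{lem:shrink}
Let $w$ be $K$-normal on $n\ge6$ vertices. In time $O(n^3)$ we can compute an integer $c$ and a weighting $w^\circ$ with $\opt(w)=\opt(w^\circ)+c$. The weighting $w^\circ$ has between $3$ and $420K$ vertices, and its weights have absolute value at most $3K+1$. An optimal tour of $w^\circ$ yields an optimal tour of $w$ in time $O(n^3)$.
\end{lemma}

The proof of Lemma~\ref{lem:normal} uses two rules. The first is an ordinary reduction rule, and the second is one-way.

\rulebox{1}{Apply to any maps $a,b:V\to\mathbb Z$.}{Subtract $a(u)+b(v)$ from the weight of each arc $(u,v)$.}{Subtract $c=\sum_v(a(v)+b(v))$ from $T$.}

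\rulebox{2}{Apply to any linear forest $F$ with at least two paths.}{Replace $w$ by $w/F$.}{Subtract $w(F)$ from $T$.}

Rule~1 lowers the weight of every cycle cover by $c$, and it lowers $W$ by $(n-1)c$. So it lowers each of $\opt$, $\avg$, $\ap$ and $\beta$ by $c$, and changes neither the answer nor the parameter.

For Rule~2, adding $F$ to a tour of $w/F$ gives a tour of $w$, and every tour containing $F$ arises in this way. So a ``yes'' for the reduced instance implies a ``yes'' for the original one. The converse can fail. The next lemma is the familiar method of conditional expectations (compare~\cite{GY}).

\begin{lemma}\label{lem:avg}
Given a linear forest $F$ with $r\ge2$ paths, in time $O(n^3)$ we can find a tour of weight at most
\[ w(F)+\frac{W_F}{r-1}\le w(F)+\frac{W^+}{r-1}. \]
\end{lemma}
\begin{proof}
By Rule~2 it suffices to find a tour of weight at most $\avg(w)$ for an arbitrary weighting $w$. This is trivial for $n=2$. For $n\ge3$, the number $w(e)+\avg(w/\{e\})$ is the mean weight of the tours through the arc $e$. Its mean over all arcs is $\avg(w)$. Choose an arc minimizing it, apply Rule~2, and repeat. Each step takes time $O(n^2)$, using the total weight entering and leaving each vertex.
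\end{proof}

We will apply Rule~2 to a \emph{random half} of a cycle cover $C$, defined as follows. Split each cycle of $C$ into groups of two consecutive arcs, with one single arc left as its own group if the length is odd. Each group has a fair \emph{coin}. In a group of two arcs, the coin selects exactly one arc to be \emph{broken}. For a single arc, the coin decides whether that arc is broken. The random half $F$ consists of the unbroken arcs of $C$.

Let $\out(u)$ and $\inn(u)$ be the arcs of $C$ that leave and enter $u$. Then $u$ is the last vertex of a path of $F$ exactly when $\out(u)$ is broken, and the first vertex exactly when $\inn(u)$ is broken.

\begin{lemma}\label{lem:half}
Let $n\ge4$, and let the coins be pairwise independent.
\begin{itemize}
\item[(P1)] $F$ is a linear forest, and each of its paths has at most three arcs.
\item[(P2)] The number $r$ of paths satisfies $r\ge\max(2,n/3)$, $\Ex[r]=n/2$ and $\Var(r)\le n/12$.
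\item[(P3)] Each arc of $C$ lies in $F$ with probability $1/2$. Each arc outside $C$ survives $F$ with probability at most $1/4$.
\end{itemize}
\end{lemma}
\begin{proof}
A cycle of length $\ell$ has at least $\lfloor\ell/2\rfloor\ge\ell/3$ broken arcs. Hence $F$ is a linear forest, $r$ is the number of broken arcs, and $r\ge\max(2,n/3)$. If an arc of $F$ has both its neighbours on the cycle in $F$, then it is a single arc. A cycle has at most one single arc, which gives (P1).

Every arc of $C$ is broken with probability $1/2$. Only the single arcs make $r$ vary, and there are at most $n/3$ of them. This gives (P2).

An arc $(u,v)\notin C$ can survive only if the two distinct arcs $\out(u)$ and $\inn(v)$ are both broken. This has probability $0$ if they form a group, and probability $1/4$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
For $n=3$ we have $\beta=\avg$, and Lemma~\ref{lem:avg} applies. Let $n\ge4$. By (F1) and Rule~1 we may assume that $w\ge0$ and that $w$ vanishes on a cycle cover $C$. Then $\beta(w)=W/(2n-4)$. A random half $F$ of $C$ has $w(F)=0$, and Lemma~\ref{lem:half} gives
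\[ \Ex\bigl[W_F-\beta(w)(r-1)\bigr]\le\frac W4-\frac{W}{2n-4}\Bigl(\frac n2-1\Bigr)=0. \]
So some outcome has $W_F/(r-1)\le\beta(w)$. We find it by testing the $O(n)$ outcomes from (F2), and then apply Lemma~\ref{lem:avg}.

For tightness, fix two vertices $u,v$. Give weight $1$ to the arcs from $\{u,v\}$ to the other vertices, and weight $0$ to all remaining arcs. Then $\ap(w)=0$ and $W=2n-4$, so $\opt(w)=\beta(w)=1<\avg(w)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normal}(a)]
By (F1), shift $w$ so that $w\ge0$ and $\ap(w)=0$. If $\beta(w)\le\avg(w)-k$, then Theorem~\ref{thm:bound} supplies the tour. Otherwise~\eqref{eq:beta} gives $\frac{n-3}{2n-4}\avg(w)<k$, and so
\[ W^+=W<\frac{(n-1)(2n-4)}{n-3}\,k\le3kn. \]
The last step uses $n\ge4$. There are no negative arcs, so the shift is $3k$-normal.
\end{proof}

For part (b) we need a fact about matchings that avoid a sparse set of pairs.

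\begin{lemma}\label{lem:swap}
Let $A$ and $B$ be sets of size $p>2\Delta$. Suppose some pairs in $A\times B$ are blocked, and each element of $A$ or $B$ lies in at most $\Delta$ blocked pairs. Suppose the other pairs have nonnegative weights with sum $M$. Then there is a perfect matching of unblocked pairs with weight at most $M/(p-2\Delta)$.
\end{lemma}
\begin{proof}
The unblocked pairs form a bipartite graph of minimum degree at least $p/2$, which has a perfect matching by Hall's theorem. Let $\pi:A\to B$ be one of minimum weight $m$. Call $(i,j)\in A^2$ \emph{swappable} if both $(i,\pi j)$ and $(j,\pi i)$ are unblocked; we allow $i=j$. This relation is symmetric, and each $i$ is swappable with at least $p-2\Delta$ elements $j$. By minimality, every swappable pair satisfies
\[ w(i,\pi i)+w(j,\pi j)\le w(i,\pi j)+w(j,\pi i). \]
Summing over all swappable ordered pairs gives $2(p-2\Delta)m\le2M$.
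\end{proof}

Assume now that $n\ge10^6$, and fix a minimum-weight cycle cover $C$. Call an arc $(u,v)$ \emph{near} if one of $u,v$ can be reached from the other along at most three arcs of $C$. Call it \emph{far} otherwise. Each vertex is the tail of at most six near arcs and the head of at most six. So by Hall's theorem the far arcs contain a cycle cover.

Apply (F1) to the far arcs and shift $w$ accordingly. Now \emph{all far arcs are nonnegative, and $w$ vanishes on a cycle cover $C^*$ of far arcs}. The cover $C$ is still optimal, but near arcs may have either sign. We measure the distance from normality by
\begin{align*}
N&=w^+(E\setminus C), & X&=w^-(E\setminus C), & P&=w^+(C),\\
L&=\sum_{e\text{ on a long cycle of }C}w^-(e), & I&=\sum_{2\text{-cycles }\{e,e'\}\text{ of }C}|w^-(e)-w^-(e')|, & Y&=P+L+I.
\end{align*}
Note that $W^+=N+P$. Since $\ap(w)=w(C)$, equation~\eqref{eq:beta} gives
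\begin{equation}\label{eq:betalow}
\beta(w)=\frac{w(C)}2+\frac{N-X}{2n-4}\ \ge\ \frac{w(C)}2+\frac N{2n}-\frac Xn.
\end{equation}
Three uses of the one-way rule show that a large value of $N/n$, $Y$ or $X$ produces a light tour.

\begin{lemma}\label{lem:three}
In time $O(n^5)$ we can find tours $H_1,H_2,H_3$ with
\begin{align}
w(H_1)&\le \tfrac12w(C)+0.45\,N/n+2P/n,\label{eq:H1}\\
w(H_2)&\le \tfrac12w(C)-Y/6+6(N+P)/n,\label{eq:H2}\\
w(H_3)&\le \tfrac12w(C)+L/2-X/24+3(N+P)/n.\label{eq:H3}
\end{align}
\end{lemma}
\begin{proof}
\textbf{The tour $H_1$.} Let $F$ be a random half of $C$, with $4$-wise independent coins. For each of the $O(n^2)$ outcomes from (F2), apply Rule~2 and then Theorem~\ref{thm:bound}. This gives a tour of weight at most $w(F)+\beta(w/F)$. Let $H_1$ be the lightest of these tours. It suffices to bound $\Ex[w(F)+\beta(w/F)]$ by the right-hand side of~\eqref{eq:H1}.

Far arcs have two useful properties. First, if $(u,v)$ is far, then $\out(u)$ and $\inn(v)$ have different coins. Indeed, a common coin would mean that $v=u$ or that $v$ lies one or two steps after $u$ on $C$. Second, by (P1), a far arc never joins the two ends of one path. So it survives whenever $\out(u)$ and $\inn(v)$ are both broken.

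Let $u^*$ be the successor of $u$ on $C^*$, and let $v_*$ be the predecessor of $v$ on $C^*$. Define
\begin{align*}
A&=\{u:\ \out(u)\text{ is broken and }\inn(u^*)\text{ is not}\},\\
B&=\{v:\ \inn(v)\text{ is broken and }\out(v_*)\text{ is not}\}.
\end{align*}
The surviving arcs of $C^*$ have weight zero. They match the last vertices outside $A$ bijectively to the first vertices outside $B$. In particular, $A$ and $B$ have the same size $p$.

Each of the events $u\in A$ and $v\in B$ depends on two distinct coins and has probability $1/4$. So $\Ex[p]=n/4$. Two coins control at most four arcs of $C$. Hence any two coins are relevant to at most eight events $u\in A$, and to at most eight events $v\in B$. Events that depend on disjoint pairs of coins are independent, so $\Var(p)\le8n\cdot\frac3{16}=\frac{3n}2$.

Call $(u,v)\in V\times V$ \emph{blocked} if $u=v$, or $(u,v)$ is near, or the events $u\in A$ and $v\in B$ share a coin. This notion does not depend on the outcome. Every vertex occurs in each coordinate of at most $1+6+8=15$ blocked pairs. Let $M$ be the total weight of the unblocked pairs in $A\times B$. An unblocked pair is a far arc, and it lies in $A\times B$ with probability $1/16$. Thus $M\ge0$ and $\Ex[M]\le N/16$.

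If $p>30$, Lemma~\ref{lem:swap} matches $A$ to $B$ by far arcs of total weight at most $M/(p-30)$. These arcs survive. Together with the surviving arcs of $C^*$ they form a cycle cover of $w/F$, so $\ap(w/F)\le M/(p-30)$.

Call an outcome \emph{typical} if $r\ge0.45n+2$ and $p\ge0.2n+30$. For a typical outcome, \eqref{eq:beta} gives
\[ \beta(w/F)\le\frac{W_F^+}{2r-4}+\frac{M}{2(p-30)}\le\frac{W_F^+}{0.9n}+\frac{M}{0.4n}. \]
For every outcome, $r\ge n/3$ gives $\beta(w/F)\le\avg(w/F)\le4(N+P)/n$. In an outcome that is not typical, $r$ or $p$ is at least $0.04n$ below its mean. By Chebyshev's inequality this has probability at most
\[ \frac{n/12+3n/2}{(0.04n)^2}\le\frac1{1000}. \]
Finally, (P3) gives $\Ex[w(F)]=w(C)/2$ and $\Ex[W_F^+]\le N/4+P$. Both of our upper bounds on $\beta(w/F)$ are nonnegative, so
\[ \Ex[\beta(w/F)]\le\frac{N/4+P}{0.9n}+\frac{N/16}{0.4n}+\frac{4(N+P)}{1000n}\le\frac{0.45N+2P}{n}. \]
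This proves~\eqref{eq:H1}.

\smallskip\noindent\textbf{The tour $H_2$.} We build a linear forest $F\subseteq C$. From each $2$-cycle $\{e,e'\}$ of $C$, take a lighter arc if it is negative, and nothing otherwise. This contributes the weight
\begin{equation}\label{eq:pair}
-\max\bigl(w^-(e),w^-(e')\bigr)=\frac{w(e)+w(e')}2-\frac{w^+(e)+w^+(e')}2-\frac{|w^-(e)-w^-(e')|}2.
\end{equation}
From each long cycle, of length $\ell$, discard $\lfloor\ell/3\rfloor$ arcs with the smallest values of $w^-$, and take all negative arcs that remain. Let $P'$ be the total positive weight on the long cycles. These cycles have total weight $P'-L$, and they contribute at most
\[ -\frac{2L}3=\frac{P'-L}2-\frac{P'}2-\frac L6. \]
Hence $w(F)\le w(C)/2-P/2-I/2-L/6\le w(C)/2-Y/6$. Every cycle of length $\ell$ yields at least $\ell/5$ paths, so $r-1\ge n/5-1\ge n/6$. Lemma~\ref{lem:avg} now gives~\eqref{eq:H2}.

\smallskip\noindent\textbf{The tour $H_3$.} A negative arc outside $C$ is near, so both its ends lie on a long cycle. Among these arcs, repeatedly take a lightest one and discard all arcs that share a vertex with it. Each vertex meets at most $12$ near arcs, so the arcs taken have total weight at most $-X/24$.

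Add the arcs that were taken from the $2$-cycles for $H_2$. By~\eqref{eq:pair}, their total weight is at most half the weight of the $2$-cycles of $C$, which is at most $w(C)/2+L/2$. All chosen arcs are vertex-disjoint, so they form a linear forest with $r-1\ge n/2-1\ge n/3$. Lemma~\ref{lem:avg} gives~\eqref{eq:H3}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normal}(b)]
If one of $H_1,H_2,H_3$ has weight at most $\beta(w)-k$, we return it. Assume that none does, and put $Q=(N+P+X)/n$. Comparing~\eqref{eq:betalow} with \eqref{eq:H1}, \eqref{eq:H2} and \eqref{eq:H3} in turn gives
\[ N<20kn+20X+40P,\qquad Y<6k+36Q,\qquad X<24k+12L+72Q. \]
Since $L\le Y$, the last two inequalities give $X<96k+504Q$. Since $P\le Y$, the first one then gives
\[ nQ=N+P+X<20kn+21X+41Y<20kn+2262k+12060Q. \]
As $n\ge10^6$, it follows that $Q<21k$. Therefore $Y<762k$ and $X<10680k$.

We finish with one more shift. If $u$ lies on a long cycle of $C$, add $\sum_vw^-(u,v)$ to every arc leaving $u$. If $(u,v)$ lies on a $2$-cycle of $C$ and $w^-(u,v)>w^-(v,u)$, add the difference of these two values to every arc leaving $u$.

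Afterwards, every negative arc lies on a $2$-cycle of $C$. The two arcs of such a cycle are either both nonnegative or have the same negative weight. The amounts added, one for each vertex, sum to $X+L+I$. So the new total positive weight is at most
\[ N+P+n(X+L+I)\le n(Q+X+Y)<12000kn. \qedhere \]
\end{proof}

The contracted instances have now served their purpose. What remains is a shift of the original instance, which we solve exactly.

\begin{proof}[Proof of Theorems~\ref{thm:avg} and~\ref{thm:beta}]
Use exhaustive search if $n<6$ (for Theorem~\ref{thm:avg}) or $n<10^6$ (for Theorem~\ref{thm:beta}). Otherwise apply the relevant part of Lemma~\ref{lem:normal}. If it returns a tour, we are done. If not, we have a $K$-normal shift with $K=O(k)$, and this shift has the same optimal tours as $w$. Lemma~\ref{lem:shrink} reduces it to $O(k)$ vertices, and (F3) solves the reduced instance in time $2^{O(k)}$. We recover an optimal tour of $w$ and compare its weight with the target.
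\end{proof}

\section{Algorithmic Lower Bounds}

Jansen and Pieterse~\cite{JP} proved the following. Unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$, there is no $\varepsilon>0$ for which {\sc Hamiltonian Cycle} on $n$-vertex graphs can be reduced in polynomial time to instances of any fixed problem with $O(n^{2-\varepsilon})$ bits.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G$ be a graph on $n\ge3$ vertices. Put $w(u,v)=0$ if $u$ and $v$ are adjacent in $G$, and $w(u,v)=1$ otherwise. For $g\in\{\avg,\beta\}$, let $k=\lfloor g(w)\rfloor$, so that $0\le k\le n$. If $k=0$, then $G$ is Hamiltonian by Theorem~\ref{thm:bound}. Otherwise the instance $(w,k)$ has target $0$, so it is a ``yes''-instance exactly when $G$ is Hamiltonian. Compressing it to $O(k^{2-\varepsilon})$ bits would contradict the result just quoted.
\end{proof}

The same reduction works for digraphs. So an algorithm with running time $f(k)\cdot n^{O(1)}$, where $f$ is nondecreasing, decides directed Hamiltonicity in time $f(n)\cdot n^{O(1)}$. In the other direction, by Lemma~\ref{lem:shrink}, any faster exact algorithm for {\sc ATSP} with linearly bounded weights can replace (F3) in our algorithms.

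\section{Linear Kernel for ATSP below the Average and the Halfway Bound}\label{sec:kernel}

We now prove Lemma~\ref{lem:shrink} and Theorem~\ref{thm:kernel}. Let $w$ be $K$-normal on $n\ge6$ vertices. The rules of this section preserve the answer in both directions.

A \emph{pair} is the vertex set $B$ of a $2$-cycle of negative arcs. Its two arcs are \emph{pair arcs}, and we write $-t(B)$ for the weight of each. Let $\tau$ be the sum of $t(B)$ over all pairs. A \emph{block} is either a pair or a single vertex that lies in no pair. A tour $H$ contains at most one arc of each pair, so
\begin{equation}\label{eq:excess}
w(H)+\tau=w^+(H)+\sum_{\text{pairs }B\text{ with no arc in }H}t(B).
\end{equation}
Applying Lemma~\ref{lem:avg} to a forest with one arc from each pair gives
\begin{equation}\label{eq:3K}
\opt(w)+\tau\le\frac{Kn}{n/2-1}\le3K.
\end{equation}

\rulebox{3}{Apply once to a $K$-normal weighting.}{Replace each weight by the closest integer in $[-3K-1,\,3K+1]$.}{Add to $T$ the amount by which $\tau$ decreases.}

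Rule~3 replaces each term $x$ on the right-hand side of~\eqref{eq:excess} by $\min(x,3K+1)$. So if that sum is at most $3K$ before or after the rule, then the rule does not change it. By~\eqref{eq:3K}, the rule preserves $\opt(w)+\tau$ and the set of optimal tours. It also preserves $K$-normality.

We assume from now on that Rule~3 has been applied. If $n<420K$, this already proves Lemma~\ref{lem:shrink}, so assume $n\ge420K$.

Mark every vertex whose outgoing arcs, or whose incoming arcs, have total positive weight greater than $n/10$. At most $20K$ vertices are marked. Let $S$ be the union of the blocks that contain a marked vertex, and let $R=V\setminus S$. Then $|S|\le40K$.

A \emph{skeleton} is a linear forest in which every vertex of $S$ has in-degree and out-degree one, and every arc either meets $S$ or is a pair arc. The next lemma shows that the rest of a tour costs nothing.

\begin{lemma}\label{lem:skeleton}
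The minimum weight of a skeleton is $\opt(w)$. Any skeleton $F$ can be extended in time $O(n^2)$ to a tour of weight at most $w(F)$.
\end{lemma}
\begin{proof}
Take a tour and delete all arcs inside $R$ that are not pair arcs. The deleted arcs are nonnegative. At most $80K+n/2<n$ arcs remain, so they form a skeleton of no greater weight.

Conversely, let $F$ be a skeleton and put $b=\lfloor n/10\rfloor$. The number of paths of $F$ is $r\ge n/2-80K\ge3b+3$. Every path starts and ends at an unmarked vertex, and weights are integers. Hence each vertex of $w/F$ has at most $b$ positive outgoing arcs and at most $b$ positive incoming arcs.

It remains to find a tour of $w/F$ with no positive arc. Let $v_1,\dots,v_r$ be a tour in which $(v_r,v_1)$ is positive. Choose $i\in\{1,\dots,b+1\}$ such that $(v_r,v_{i+1})$ is not positive. There are at least $r-b-2\ge2b+1$ indices $j$ with $i<j<r$. For one of them, neither $(v_j,v_1)$ nor $(v_i,v_{j+1})$ is positive. The tour
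\[ v_1,\dots,v_i,\ v_{j+1},\dots,v_r,\ v_{i+1},\dots,v_j \]
then has fewer positive arcs. We repeat this step at most $r$ times.
\end{proof}

We next select $O(K)$ blocks that contain all the neighbours needed by $S$. Each $x\in S$ has two \emph{ports}, an outgoing one and an incoming one. For a port $p$ of $x$ and a vertex $v\in R$, let $c(p,v)$ be $w(x,v)$ if $p$ is outgoing, and $w(v,x)$ if $p$ is incoming. These numbers are nonnegative, because $S$ is a union of blocks. Put
\[ d(p)=\sum_{v\in R}c(p,v),\qquad h(p)=\lfloor4d(p)/n\rfloor. \]
A \emph{request} is a tuple $(p,j)$, where $p$ is a port and $j\in\{0,\dots,h(p)\}$. There are at most $80K$ ports, and $\sum_pd(p)\le W^+\le Kn$. So there are at most $84K$ requests.

Form a bipartite graph by joining the request $(p,j)$ to each block $B\subseteq R$ that contains a vertex $v$ with $c(p,v)\le j$. Fix a maximum matching in this graph, and let $U$ be the union of $S$ and the matched blocks. Then $|U|\le40K+168K=208K$.

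\begin{lemma}\label{lem:crown}
Some skeleton of minimum weight has no arc between $S$ and $V\setminus U$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ consist of the unmatched blocks in $R$ and all blocks reachable from them by alternating paths. Since the matching is maximum, every request adjacent to a block of $\mathcal B$ is matched to a block of $\mathcal B$.

For every port $p$, the request $(p,h(p))$ is adjacent to a block of $\mathcal B$. Indeed, at most $n/4$ vertices $v\in R$ have $c(p,v)>h(p)$, and $|U|+n/4<n$. So some vertex $v$ of an unmatched block has $c(p,v)\le h(p)$.

Take a skeleton of minimum weight and remove all its arcs that meet a block of $\mathcal B$. Suppose a port $p$ loses its arc, and that this arc had weight $j$. Then the request $(p,\min(j,h(p)))$ is adjacent to a block of $\mathcal B$. For $j\le h(p)$ the block met by the lost arc is one, and for $j>h(p)$ we use the previous paragraph. So this request is matched to a block $B_p\in\mathcal B$, which contains a vertex $v_p$ with $c(p,v_p)\le j$. Reconnect $p$ to $v_p$. Different ports receive different blocks.

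Finally, add one arc in every pair of $\mathcal B$. If the pair is $B_p$, direct this arc away from $v_p$ when $p$ is outgoing, and towards $v_p$ when $p$ is incoming.

All in-degrees and out-degrees are now at most one, and they equal one on $S$. Each block of $\mathcal B$ contains at most one arc and is joined to the other vertices by at most one arc, so no cycle arises. We thus have a skeleton. No port has become more expensive and every pair of $\mathcal B$ contains an arc, so the weight has not increased. Every arc between $S$ and $R$ now meets a matched block, since all blocks outside $\mathcal B$ are matched and so are the blocks $B_p$.
\end{proof}

Let $\tau'$ be the sum of $t(B)$ over the pairs outside $U$.

\rulebox{4}{Apply once, after Rule~3, if $n\ge420K$.}{Replace $V\setminus U$ by a set $Z$ of three new vertices. Give weight $3K+1$ to all arcs between $S$ and $Z$. Give weight $0$ to all arcs inside $(U\setminus S)\cup Z$ other than pair arcs. Keep all other weights.}{Add $\tau'$ to $T$.}

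\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Let $w^\circ$ be the weighting produced by Rule~4. It has at most $208K+3$ vertices, its weights lie in the required range, and it can be computed in time $O(n^3)$. We show that $\opt(w^\circ)=\opt(w)+\tau'$.

Let $F$ be a skeleton as in Lemma~\ref{lem:crown}. By Lemma~\ref{lem:skeleton}, $w(F)=\opt(w)$. Every arc of $F$ not contained in $U$ is a pair arc outside $U$, and these arcs have total weight at least $-\tau'$. The other arcs of $F$ form a linear forest on $U$ whose paths start and end in $U\setminus S$. Join these paths and the vertices of $Z$ into a tour. The arcs added lie inside $(U\setminus S)\cup Z$, so they are not positive in $w^\circ$. Hence $\opt(w^\circ)\le\opt(w)+\tau'$.

Now let $H$ be an optimal tour of $w^\circ$. By the last inequality and~\eqref{eq:3K}, its weight is at most $3K-(\tau-\tau')$. Its negative arcs have total weight at least $-(\tau-\tau')$, so it uses no arc between $S$ and $Z$. Delete from $H$ all arcs inside $(U\setminus S)\cup Z$ other than pair arcs, and add one arc in each pair outside $U$. This gives a skeleton of weight $\opt(w^\circ)-\tau'$. Lemma~\ref{lem:skeleton} extends it to a tour of $w$ of no greater weight. So equality holds, and this tour is optimal.
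\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $g\in\{\avg,\beta\}$. If $n$ is below the constant threshold used at the end of Section~\ref{sec:fpt}, or if Lemma~\ref{lem:normal} returns a tour, then we know the answer and output a fixed instance with that answer.

Otherwise, Lemmas~\ref{lem:normal} and~\ref{lem:shrink} give an equivalent question of the form $\opt(w^\circ)\le T^\circ$, with $T^\circ$ an integer. Here $w^\circ$ has $n^\circ=O(k)$ vertices and weights of absolute value at most $3K+1=O(k)$. Put $k^\circ=\lfloor g(w^\circ)\rfloor-T^\circ$. If $k^\circ\le0$, the answer is ``yes'' by Theorem~\ref{thm:bound}. If $T^\circ<-n^\circ(3K+1)$, the answer is ``no''. In both cases we output a fixed instance. In the remaining case $1\le k^\circ=O(k^2)$, and we output $(w^\circ,k^\circ)$.
\end{proof}

\section{Discussion and Open Problems}

We have shown that {\sc ATSP} below the average tour is fixed-parameter tractable, as asked in~\cite{GP,GM}. The same holds below the stronger halfway bound, and both problems have kernels with $O(k)$ vertices. Our constants are large, especially in Lemma~\ref{lem:normal}(b), where we chose them to keep the estimates simple. It would be useful to lower them, and to bring the polynomial term of the running time down to the input size $O(n^2)$.

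The halfway bound is tight because of $2$-cycles. For symmetric weights these can be excluded in polynomial time, by using a minimum-weight $2$-factor in place of the assignment bound. We leave open what the best guarantee is in terms of that relaxation and the average, and whether the symmetric problem is fixed-parameter tractable below it.

\begin{thebibliography}{99}
\bibitem{ABI} N.~Alon, L.~Babai and A.~Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J. Algorithms} 7 (1986), 567--583.
\bibitem{CFJ} B.~Chor, M.~Fellows and D.~Juedes. Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps. \emph{Proc. WG 2004}, 257--269.
\bibitem{CJM} R.~Crowston, M.~Jones and M.~Mnich. Max-Cut parameterized above the Edwards-Erd\H{o}s bound. \emph{Algorithmica} 72 (2015), 734--757.
\bibitem{FNW} M.~L.~Fisher, G.~L.~Nemhauser and L.~A.~Wolsey. An analysis of approximations for finding a maximum weight Hamiltonian circuit. \emph{Oper. Res.} 27 (1979), 799--809.
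\bibitem{GGYZ} F.~Glover, G.~Gutin, A.~Yeo and A.~Zverovich. Construction heuristics for the asymmetric TSP. \emph{European J. Oper. Res.} 129 (2001), 555--568.
\bibitem{GM} G.~Gutin and M.~Mnich. A survey on graph problems parameterized above and below guaranteed values. arXiv:2207.12278.
\bibitem{GP} G.~Gutin and V.~Patel. Parameterized traveling salesman problem: beating the average. \emph{SIAM J. Discrete Math.} 30 (2016), 220--238. arXiv:1408.0531.
\bibitem{GY} G.~Gutin and A.~Yeo. Polynomial approximation algorithms for the TSP and the QAP with a factorial domination number. \emph{Discrete Appl. Math.} 119 (2002), 107--116.
\bibitem{HK} M.~Held and R.~M.~Karp. A dynamic programming approach to sequencing problems. \emph{J. SIAM} 10 (1962), 196--210.
\bibitem{JKN} B.~M.~P.~Jansen, L.~Kozma and J.~Nederlof. Hamiltonicity below Dirac's condition. \emph{Proc. WG 2019}. arXiv:1902.01745.
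\bibitem{JP} B.~M.~P.~Jansen and A.~Pieterse. Sparsification upper and lower bounds for graph problems and not-all-equal SAT. \emph{Algorithmica} 79 (2017), 3--28.
\bibitem{MR} M.~Mahajan and V.~Raman. Parameterizing above guaranteed values: MaxSat and MaxCut. \emph{J. Algorithms} 31 (1999), 335--354.
\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Viz} V.~G.~Vizing. Values of the target functional in a priority problem that are majorized by the mean value (in Russian). \emph{Kibernetika} 5 (1973), 76--78.
\end{thebibliography}

\end{document}
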